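\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Beta}{\mathtt{Beta}}
\newcommand{\DP}{\mathtt{DP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\bm{X}}
\newcommand{\V}{\bm{V}}
\newcommand{\vt}{\vartheta}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Optimal estimation for the hierarchical Dirichlet process]{Fisher information and optimal estimation for the hierarchical Dirichlet process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hierarchical Dirichlet process has two concentration parameters, $\alpha$ at the top level and $\beta$ at the group level. We determine how accurately they can be learned from $L\geq2$ groups of $n\geq 2$ observations. We find the Fisher information matrix of the hierarchical sampling formula up to constant factors, uniformly in $L$, $n$ and all $\alpha,\beta$ bounded away from zero. We prove that it gives the local minimax rates, and that the posterior distribution attains them. For fixed parameters the rates are $(\log(L\log n))^{-1/2}$ for $\alpha$ and $L^{-1/2}$ for $\beta$. In particular, no amount of data from a bounded number of groups determines $\beta$. When both parameters are of a large order $\theta$, the sample size needed to estimate them is $\theta^{1/2}$ with two groups and $\theta^{3/4}$ with one.
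\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$, let $U_1,U_2,\ldots$ be independent $\Beta(1,\alpha)$ variables, and define $\V=(V_1,V_2,\ldots)$ by
\[
V_k=U_k\prod_{j<k}(1-U_j).
\]
Placing these weights on independent draws from a diffuse distribution $\nu$ gives the {\em Dirichlet process} $G_0\sim\DP(\alpha\nu)$ of Ferguson \cite{Fer73}. For $\beta>0$, the {\em hierarchical Dirichlet process} (HDP) of Teh et al.\ \cite{TJBB06} with $L$ groups consists of random measures
\[
G_1,\ldots,G_L\mid G_0\ \stackrel{iid}{\sim}\ \DP(\beta G_0).
\]
We call $\alpha$ the {\em level one} and $\beta$ the {\em level two} concentration parameter. Draw $n$ individuals independently from each $G_i$, and say that two individuals are of the same {\em species} if they fall on the same atom. The locations of the atoms carry no information about $(\alpha,\beta)$, so the data reduce to the partition $\X$ of the $N=Ln$ individuals into species. Its law $P_{\alpha,\beta}$ is the {\em hierarchical sampling formula}.

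In Bayesian nonparametrics, $\alpha$ governs the number of clusters and $\beta$ governs how much the groups borrow from one another. Both are usually given gamma priors and learned from the data \cite{TJBB06,CD25}. In ecology, $P_{\alpha,\beta}$ is Etienne's sampling formula for Hubbell's neutral model \cite{Eti05,Eti07,Har17}, with $\alpha$ the biodiversity number and $\beta$ the immigration number. In population genetics it describes an island model with scaled mutation rate $\alpha$ and scaled migration rate $\beta$, and $1/(1+\beta)$ is the fixation index $F_{ST}$.

For models with one level, estimation is well understood. The number of species is sufficient for the parameter of the Dirichlet process and gives a consistent estimator \cite{Ewe72,KH73}. A likelihood theory for the Pitman-Yor process has been developed in \cite{BFN22,FV22,KMK22,ABF26}.

For the HDP, the available theory mostly describes the behavior of particular statistics at given parameters. The distribution theory is due to Camerlenghi et al.\ \cite{CLOP19}, and large deviations to Feng \cite{Fen23}. Feng and Paguyo \cite{FP24} proved central limit theorems for the homozygosity as $\alpha,\beta\to\infty$ proportionally, extending \cite{JKK02}, and later treated the hierarchical Pitman-Yor process \cite{FP26}. Favaro, Feng and Paguyo \cite{FFP25} found the fluctuations of the number of species, which gives an estimator of $\alpha$ when $\alpha,\beta,L$ are fixed. Nguyen \cite{Ngu16} studied recovery of the base measure $G_0$. Ecologists have found that the likelihood of a single sample can have two competing maxima \cite{ELSC06}, and have compared sampling designs by simulation \cite{MCRE07}. We know of no earlier result giving optimal rates for the pair $(\alpha,\beta)$, or characterizing when it can be estimated consistently.

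This paper answers both questions for every $L\geq2$, with no relation assumed among $\alpha$, $\beta$, $L$ and $n$. The difficulty is that the likelihood is a sum over latent tables. These tables can carry far more information about $\beta$ than the data do, and the observed information is then a small difference of two large quantities.

\subsection{Main Results}

We use the coordinates $\vt=(a,b)=(\log\alpha,\log\beta)$, so all errors are relative errors. Let $I(\vt)$ be the Fisher information matrix of $\X$. Put $t=L\beta\log(1+n/\beta)$ and
\begin{align*}
A&=\min\Big\{\frac{t^2}{\alpha},\ \alpha\log\Big(e+\frac t\alpha\Big)\Big\},\\
B&=L\Big(\frac{n}{n+\beta}\Big)^2\min\Big\{\alpha\log\Big(e+\frac{\beta\wedge N}{\alpha}\Big),\ \beta\log\Big(e+\frac n\beta\Big)\Big\}.
\end{align*}

\begin{theorem}\label{ThmInfo}
For every $\delta>0$ there is a constant $C$ such that, for all $\alpha,\beta\geq\delta$ and all $L,n\geq2$,
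\[
C^{-1}\begin{pmatrix}A&0\\0&B\end{pmatrix}\leq I(\vt)\leq C\begin{pmatrix}A&0\\0&B\end{pmatrix}
\]
as quadratic forms. The upper bound also holds for $L=1$.
\end{theorem}

The data are a single dependent array, so rates of estimation do not follow automatically from the information. To state them, fix $R\geq2$ and call
\[
\Theta=\{\vt:\ \alpha_*\leq\alpha\leq R\alpha_*,\ \beta_*\leq\beta\leq R\beta_*\},\qquad \alpha_*,\beta_*\geq 1/R,
\]
an {\em $R$-box}. Its position may depend on $L$ and $n$ in any way. On an $R$-box, $A$ and $B$ vary by factors bounded in terms of $R$, and we evaluate them at $(\alpha_*,\beta_*)$.

\begin{theorem}\label{ThmRates}
Fix $R\geq2$, $R'\geq1$ and $\eta>0$. There are constants $M=M(R,R',\eta)$ and $\kappa=\kappa(R)>0$ such that the following hold for all $L,n\geq2$ and every $R$-box $\Theta$.
\begin{enumerate}[label=(\roman*)]
\item If the prior has a density $\pi$ on $\Theta$ with $\sup\pi\leq R'\inf\pi$, then the posterior satisfies
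\[
\sup_{\vt_0\in\Theta}\E_{\vt_0}\,\Pi\big(A(a-a_0)^2+B(b-b_0)^2>M^2\ \big|\ \X\big)\leq\eta .
\]
\item For all estimators $\hat a$ and $\hat b$,
\[
\sup_{\vt\in\Theta}P_\vt\Big(|\hat a-a|\geq\frac{\kappa}{\sqrt{1+A}}\Big)\geq\frac13,\qquad
\sup_{\vt\in\Theta}P_\vt\Big(|\hat b-b|\geq\frac{\kappa}{\sqrt{1+B}}\Big)\geq\frac13 .
\]
\end{enumerate}
Part (ii) also holds for $L=1$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}[label=(\alph*)]
\item The posterior medians of $a$ and $b$ are therefore rate optimal. Along any sequence of designs and $R$-boxes, $a$ has a uniformly consistent estimator if and only if $A\to\infty$, and $b$ has one if and only if $B\to\infty$.
\item In the regime of \cite{FP24}, where $\alpha$ and $\beta$ have the same order $\theta$, the order of $B$ is $L(n\wedge\theta)^2/\theta$. For bounded $L$ and $n$ of order $\theta$, both rates are $\theta^{-1/2}$, which is the scale of the fluctuations found there.
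\item For a given total sample size $N$ that is large compared with $\beta$, the orders of $A$ and $B$ are maximized simultaneously by taking $n$ of order $\beta\vee2$.
\item The lower bounds in (ii) apply to HDP mixtures and topic models with any kernel, since their observations are generated from $\X$ by a mechanism free of $(\alpha,\beta)$.
\item Both theorems hold for unequal group sizes between $n$ and $Rn$. In the proofs, one adds observations to bound the information and discards observations to build tests.
\end{enumerate}

For fixed parameters the restriction to a box can be removed, and the priors used in practice are covered.

\begin{theorem}\label{ThmGamma}
Fix true values $\alpha_0,\beta_0>0$, and give $\alpha$ and $\beta$ independent gamma priors. Let $L\to\infty$, with $n=n(L)\geq2$ arbitrary. Then for every $M_L\to\infty$,
\[
\E_{\vt_0}\,\Pi\Big(|a-a_0|>\frac{M_L}{\sqrt{\log(L\log n)}}\ \text{ or }\ |b-b_0|>\frac{M_L}{\sqrt L}\ \Big|\ \X\Big)\to0,
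\]
and both rates are minimax optimal on boxes. If instead $L$ is bounded and $n\to\infty$, no estimator of $\beta$ is consistent on an interval, even when $\alpha$ is known.
\end{theorem}

\noindent{\bf Remark:} For fixed parameters, the latent tables carry information of order $L\log n$ about $\beta$. The data retain only order $L$.

\medskip

Our last result shows that one group behaves differently from two.

\begin{theorem}\label{ThmOne}
Let $L=1$, and let $\alpha,\beta\to\infty$ with $\alpha/\beta$ converging to a limit in $(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If $n/\beta^{3/4}\to0$, then the total variation distance between $P_{\alpha,\beta}$ and $P_{\beta,\alpha}$ tends to zero.
\item If $n/\beta^{3/4}\to\infty$, then there are explicit functions $\hat\alpha,\hat\beta$ of the sample homozygosities of orders $2,3,4$ such that $\hat\alpha/\alpha\to1$ and $\hat\beta/\beta\to1$ in probability.
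\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} Below the threshold, the two levels can be exchanged without any test noticing. This is a rigorous form of the ambiguity reported in \cite{ELSC06}. With two groups, Theorem \ref{ThmRates} puts the threshold at $\beta^{1/2}$.

\subsection{Outline}

Section \ref{SecPrelim} fixes notation and recalls the Chinese restaurant franchise. Section \ref{SecUpper} bounds the information from above, and Section \ref{SecEst} constructs estimating functions that match these bounds. Theorems \ref{ThmInfo}--\ref{ThmGamma} are proved in Section \ref{SecMain} and Theorem \ref{ThmOne} in Section \ref{SecOne}. Section \ref{SecFinal} lists what remains open.

\section{Preliminaries}\label{SecPrelim}

\subsection{Notation}

Unless stated otherwise, parameters lie in an $R$-box $\Theta$. We write $x\lesssim y$ if $x\leq Cy$ with $C$ depending only on $R$, and $x\asymp y$ if also $y\lesssim x$. Further dependence of constants is indicated where it occurs. The letter $\kappa$ denotes small positive constants, and $(x)_{(m)}=x(x+1)\cdots(x+m-1)$. For $z\in\R^2$, let $\|z\|^2=Az_1^2+Bz_2^2$. Put $w=n/(n+\beta)$ and
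\[
h(\theta,m)=\sum_{j=0}^{m-1}\frac{\theta}{\theta+j},\qquad v(\theta,m)=\min\Big\{\frac{m^2}\theta,\ \theta\log\Big(e+\frac m\theta\Big)\Big\},
\]
so that $A\asymp v(\alpha,t)$. For $\theta\geq1/R$, comparison with integrals gives
\begin{align}
h(\theta,m)&\asymp\theta\log\Big(1+\frac m\theta\Big)\asymp\frac{\theta m}{\theta+m}\log\Big(e+\frac m\theta\Big), && m\geq1,\label{hest}\\
\theta\,\partial_\theta h(\theta,m)&=\sum_{j=0}^{m-1}\frac{\theta j}{(\theta+j)^2}\asymp v(\theta,m), && m\geq2.\label{vest}
\end{align}
From the definitions,
\begin{equation}\label{wt}
Lv(\beta,n)\asymp Lw^2\beta\log(e+n/\beta)\asymp wt,\qquad B\gtrsim w^2(\alpha\wedge t).
\end{equation}

\subsection{Auxiliary Results}

The following descriptions of the sample are standard \cite{TJBB06,Pit06}. Call the individuals {\em customers}, and index them by $c=(i,p)$ with $1\leq i\leq L$ and $0\leq p<n$. Write $p_c$ for the second coordinate, the {\em row} of $c$. Let $X_{i,p}$ be the index of the species of $(i,p)$, let $n_{ik}(p)=\#\{q<p:X_{i,q}=k\}$, and put $r_k=\beta V_k$. Given $\V$, the groups are independent P\'olya urns:
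\begin{equation}\label{urn}
P(X_{i,p}=k\mid \V,X_{i,0},\ldots,X_{i,p-1})=\frac{r_k+n_{ik}(p)}{\beta+p}.
\end{equation}

Equivalently, let $d_c$ be independent Bernoulli variables with means $q_c=p_c/(\beta+p_c)$, and put $\bar q_c=1-q_c$. If $d_c=1$, customer $c$ joins the table of a uniformly chosen earlier customer of the same group. Otherwise $c$ opens a new table. This produces the {\em seating}, which has $T=N-\sum_cd_c$ tables. Each table then receives a species drawn independently from $\V$.

Given the seating, the species partition the $T$ tables according to the Ewens formula with parameter $\alpha$. In particular, the number $K$ of species is then a sum of independent Bernoulli variables with means $\alpha/(\alpha+j)$, $0\leq j<T$. Let $\ell_k$ be the number of tables of species $k$, and let $j_c$ be the number of earlier customers with the same group and species as $c$. With $0^0=1$,
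\begin{equation}\label{joint}
P_\vt(\X,d)=\frac{\beta^T}{(\beta)_{(n)}^L}\,\frac{\alpha^K}{(\alpha)_{(T)}}\prod_cj_c^{d_c}\prod_{k:\,\ell_k>0}\Gamma(\ell_k).
\end{equation}
Note that $\E T\asymp t\gtrsim1$ and $\Var\,T=\sum_cq_c\bar q_c\asymp wt$.

\begin{lemma}\label{LemAux}
\begin{enumerate}[label=(\roman*)]
\item For $1\leq j\leq8$ we have $\E T^j\lesssim t^j$, $\E|T-\E T|^j\lesssim t^{j/2}$ and $\E(\alpha+T-1)^{-j}\lesssim(\alpha+t)^{-j}$. Moreover $\E\,v(\alpha,T)\asymp A$.
\item $\E\sum_kV_k^2=1/(\alpha+1)$, and $\E\sum_k\min(1,mV_k)\lesssim h(\alpha,m)$ for integers $m\geq1$.
\item Let $Q$ be the total weight of the species missed by $s\geq0$ independent draws from $\V$. Then $P\big(Q\,(1-\max_kV_k)<\varepsilon\alpha/(\alpha+s)\big)\to0$ as $\varepsilon\to0$, uniformly in $s$ and $\alpha\geq1/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moment bounds in (i) follow from Chernoff's inequalities. The last claim of (i) follows from $v(\alpha,T)\lesssim(1+T/t)^2A$ and $P(T\geq\E T/2)\gtrsim1$.

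In (ii), the first identity is the probability that two draws agree. For the second bound use $\min(1,mx)\lesssim1-(1-x)^m$.

In (iii), $Q=1$ if $s=0$. Otherwise $Q$ has the law of $\gamma_\alpha/(\gamma_\alpha+\gamma_s)$, for independent gamma variables with the indicated shapes. The families $\alpha/\gamma_\alpha$ and $(\gamma_\alpha+\gamma_s)/(\alpha+s)$ are tight. Finally, $(1-\varepsilon)P(\max_k V_k>1-\varepsilon)\leq\E\sum_kV_k\one\{V_k>1-\varepsilon\}=\varepsilon^\alpha$.
\end{proof}

We will repeatedly use that the score of $\X$ is the conditional expectation, given $\X$, of the score of any larger observation. Hence revealing latent variables can only increase the information.

\section{Upper Bounds for the Fisher Information}\label{SecUpper}

In this section $L\geq1$. We prove four bounds on $I_{bb}$, each by a different treatment of the latent variables. Their minimum has order $B$.

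\subsection{Revealing the Tables or the Weights}

\begin{lemma}\label{LemTables}
$I_{aa}\lesssim A$ and $I_{bb}\lesssim Lw^2\beta\log(e+n/\beta)$.
\end{lemma}

\begin{proof}
By \eqref{joint}, the score of $(\X,d)$ is $(K-h(\alpha,T),\,T-\E T)$. The variances of its coordinates are bounded by \eqref{vest}, \eqref{wt} and Lemma \ref{LemAux}(i).
\end{proof}

\begin{lemma}\label{LemWeights}
If $n\leq\beta$, then $I_{bb}\lesssim L(n/\beta)^2\alpha\log(e+\beta/\alpha)$.
\end{lemma}

\begin{proof}
Reveal $\V$, whose law does not involve $\beta$. Write $n_k=n_{ik}(p)$. By \eqref{urn}, customer $(i,p)$ contributes the conditional information
\[
\frac1{(\beta+p)^3}\sum_k\frac{(pr_k-\beta n_k)^2}{r_k+n_k}.
\]
Given $\V$, the count $n_k$ has mean $pV_k$ and variance at most $pV_k(\beta+p)/(\beta+1)$. Bounding the denominator below by $r_k$ shows that the $k$th summand has conditional mean at most $p(\beta+p)$. The summand is also at most $p^2r_k+\beta^2n_k$, whose conditional mean is $r_kp(\beta+p)$. Therefore
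\[
I_{bb}\leq L\sum_{p<n}\frac p{(\beta+p)^2}\ \E\sum_k\min(1,r_k),
\]
and Lemma \ref{LemAux}(ii) with $m=\lceil\beta\rceil$ finishes the proof.
\end{proof}

\subsection{Moving Only the Large Weights}

For large $n$, revealing $\V$ gives away too much, because the many rare species then become informative. We instead change $\beta$ while keeping the parameters $r_k$ of those species fixed.

\begin{lemma}\label{LemMove}
For all $n$, $I_{bb}\lesssim L\alpha\log(e+\beta/\alpha)$.
\end{lemma}

\begin{proof}
The points $\beta\prod_{j\leq k}(1-U_j)$, $k\geq1$, form a Poisson process on $(0,\beta)$ with intensity $\alpha\,dy/y$, and the $r_k$ are the lengths of its gaps. Let $z=\alpha\wedge\beta$. Define $\chi(y)$ to be $0$ for $y\leq z/e$, to be $1+\log(y/z)$ on $[z/e,z]$, and to be $1$ for $y\geq z$.

For $|s|<1$, let $Y$ be a Poisson process on $(0,\beta)$ with intensity $\alpha(1+s\one_{(z/e,z)}(y))\,dy/y$. Its image under $y\mapsto ye^{s\chi(y)}$ is Poisson with intensity $\alpha\,dy/y$ on $(0,\beta e^s)$. Let $r_k(s)$ be the gap lengths of the image. Giving each $G_i$ Dirichlet weights with parameters $r_k(s)$ thus generates the model $P_{\alpha,\beta e^s}$. We reveal $Y$ and the weights of all the $G_i$, and compute the information at $s=0$.

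The process $Y$ has information $\alpha$. Given $Y$, the derivative $\dot r_k$ is the integral over the $k$th gap of $g(y)=(y\chi(y))'$. Here $0\leq g\leq2$, $g=0$ below $z/e$, and $g=1$ above $z$. Also $\sum_k\dot r_k=\beta$. Let $m$ be the number of gaps that meet $(z/e,\beta)$, so that $\E m=1+\alpha\log(e\beta/z)$. The other gaps do not move. They may be merged into one cell, because the proportions within that cell are independent of the cell masses and their law is free of $s$.

The trigamma function satisfies $1/x\leq\psi'(x)\leq1/x+1/x^2$. So the information in one of the resulting finite Dirichlet vectors is
\[
\sum_k\dot r_k^2\psi'(r_k)-\beta^2\psi'(\beta)\leq\sum_k\frac{\dot r_k^2}{r_k}-\beta+\sum_k\frac{\dot r_k^2}{r_k^2}\leq\int_0^\beta g^2\,dy-\beta+4m\leq3z+4m,
\]
where we used the Cauchy-Schwarz inequality on each gap. Hence $I_{bb}\leq\alpha+L(3\alpha+4\E m)$.
\end{proof}

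\subsection{Integration by Parts in the Tables}

When $N$ is smaller than $\beta$, the logarithm in Lemma \ref{LemWeights} can be too large. To improve it, we subtract from the score of $(\X,d)$ a term with conditional mean zero given $\X$. The second moment calculation is of the discrete Bochner type used for spin systems in \cite{BCDP06}.

\begin{lemma}\label{LemFlip}
If $n\leq\beta$, then $I_{bb}\lesssim L(n/\beta)^2K^*$, where $K^*=\alpha\log(e+N/\alpha)$.
\end{lemma}

\begin{proof}
Let $T^c$ be the number of tables opened by customers other than $c$, and let $\ell^c$ be the number of these that have the species of $c$. By \eqref{joint}, the conditional odds of $d_c=1$, given $\X$ and the other indicators, are
\[
o_c=\frac{j_c(\alpha+T^c)}{\beta\,\ell^c}.
\]
Here $\ell^c\geq1$ if $j_c\geq1$, and we set $o_c=0$ if $j_c=0$. Thus for every function $f$ of $(\X,d)$,
\begin{equation}\label{flip}
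\E[(1-d_c)o_cf]=\E[d_c\,f|_{d_c=0}].
\end{equation}
The variable $Z_c=d_c-(1-d_c)o_c$ has mean zero given $\X$ and the other indicators. Put $D=\sum_cd_c$ and $Z=\sum_c\bar q_cZ_c$. Then $\E[DZ_c]=\E[d_cZ_c]=q_c$, and so
\begin{equation}\label{DZ}
I_{bb}=\Var\,\E[D\mid\X]\leq\Var(D-Z)=\E Z^2-\sum_cq_c\bar q_c.
\end{equation}

We need two averages over the Ewens partition. Fix the seating, write $h_T=h(\alpha,T)$, and let $\ell$ be the number of tables with the species of a given table. Let $\sigma$ be the indicator that a second given table has that species. By symmetry among the tables,
\begin{equation}\label{ewens}
\E\,\frac1\ell=\frac{h_T}T\lesssim\frac{K^*}{\alpha+T},\qquad \E\,\frac\sigma\ell=\frac{T-h_T}{T(T-1)}\leq\frac1{\alpha+T}.
\end{equation}
The first bound follows from \eqref{hest}, and the second from $T-h_T=\sum_{j<T}j/(\alpha+j)$.

{\em Diagonal terms.} By \eqref{flip}, $\E Z_c^2=q_c+\E[d_co_c]$. On $\{d_c=1\}$ we have $o_c=j_c(\alpha+T)/(\beta\ell)$, where $\ell$ refers to the table of $c$. Split $j_c$ into earlier customers at the same table and earlier customers at other tables. The expected number of the former is $p_c/(\beta+1)$. Conditioning on the seating and using \eqref{ewens},
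\[
\E[d_co_c]\leq\frac{CK^*p_c}{\beta^2}+\frac{q_cp_c}\beta=\frac{CK^*p_c}{\beta^2}+\frac{q_c^2}{\bar q_c}.
\]
Since $\bar q_c^2(q_c+q_c^2/\bar q_c)=q_c\bar q_c$, it follows that
\begin{equation}\label{diag}
\sum_c\bar q_c^2\,\E Z_c^2\leq\sum_cq_c\bar q_c+CK^*Ln^2/\beta^2.
\end{equation}

{\em Off-diagonal terms.} Let $c\neq c'$. Changing $d_c$ from $1$ to $0$ multiplies $o_{c'}$ by a factor $\rho$ that depends on neither $d_c$ nor $d_{c'}$. Applying \eqref{flip} at $c$ and then at $c'$ gives
\[
\E[Z_cZ_{c'}]=\E[d_c(1-d_{c'})o_{c'}(\rho-1)]=\E[d_cd_{c'}(\rho-1)].
\]
On $\{d_c=d_{c'}=1\}$, with $\sigma$ the indicator that $c$ and $c'$ have the same species,
\[
\rho-1=\frac1{\alpha+T}\Big(1-(\alpha+T+1)\frac{\sigma}{\ell+1}\Big).
\]
If $c$ and $c'$ share a table, this is negative. If not, then given the seating, $\E[\sigma/(\ell+1)]=(1-\E[2/(\ell+1)])/(T-1)$. By \eqref{ewens}, the conditional mean of $\rho-1$ is then at most $\E[2/(\ell+1)]/(\alpha+T)\lesssim K^*/T^2$.

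Given $d_c=d_{c'}=1$, the variable $T$ dominates one plus a binomial variable with parameters $N-3$ and $1/2$, because $n\leq\beta$. Hence $\E[Z_cZ_{c'}]\leq CK^*q_cq_{c'}/N^2$. Since $\sum_cq_c\leq Nn/\beta$, the off-diagonal terms contribute at most $CK^*n^2/\beta^2$ to $\E Z^2$. Together with \eqref{DZ} and \eqref{diag}, this proves the lemma.
\end{proof}

\subsection{The Combined Bound}

\begin{proposition}\label{PropUpper}
For $L\geq1$ and $n\geq2$ we have $z^TI(\vt)z\lesssim\|z\|^2$. The Hellinger distance between $P_\vt$ and $P_{\vt'}$ is at most $C\|\vt-\vt'\|$ for $\vt,\vt'\in\Theta$.
\end{proposition}

\begin{proof}
If $n>\beta$, then $w\asymp1$ and $\beta\wedge N=\beta$, and Lemmas \ref{LemTables} and \ref{LemMove} give $I_{bb}\lesssim B$. If $n\leq\beta$, then $w\asymp n/\beta$, and Lemmas \ref{LemTables}, \ref{LemWeights} and \ref{LemFlip} give the same bound. Now use $I\leq2\,\mathrm{diag}(I_{aa},I_{bb})$. Integrating the derivative of $\sqrt{P_\vt}$ along a segment gives the second claim.
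\end{proof}

\section{Estimating Functions}\label{SecEst}

In this section $L\geq2$, and we prove the following.

\begin{proposition}\label{PropEst}
Let $\eta\in(0,1)$. There are a function $\Phi=(\Phi_1,\Phi_2)$ of $(\X,\vt)$, smooth in $\vt$, and an event $\Gc$ determined by $\X$, such that for all $\vt,\vt'\in\Theta$ and $z\in\R^2$:
\begin{enumerate}[label=(\roman*)]
\item $\E_\vt\Phi(\vt)=0$ and $\E_\vt|\Phi(\vt)|^2\lesssim1$;
\item $|\E_\vt[\nabla\Phi(\vt)]\,z|\gtrsim\|z\|$;
\item $P_\vt(\Gc)\geq1-\eta$, and on $\Gc$ we have $1+|\Phi(\vt)-\Phi(\vt')|\gtrsim\|\vt-\vt'\|$.
\end{enumerate}
The constants depend only on $R$ and $\eta$. The first coordinate is $\Phi_1(\vt)=(\mu(\vt)-S)/\sqrt A$, with $S$ and $\mu$ as in Lemma \ref{LemS}.
\end{proposition}

The first coordinate comes from counting species. For the second, the main obstacle is that fluctuations of $\V$ do not average out as $L$ grows. We therefore construct two functions that have mean zero conditionally on $\V$, for complementary ranges of the parameters. The second needs three groups, and the remaining case $L=2$ is treated at the end.

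\subsection{The Level One Parameter}

\begin{lemma}\label{LemS}
There is a statistic $S$ whose mean $\mu(\vt)$ satisfies, on $\Theta$,
\[
|\partial_a\mu|\asymp A,\qquad|\partial_b\mu|\lesssim A\wedge\sqrt{AB},\qquad\Var\,S\lesssim A,\qquad\E(S-\mu)^4\lesssim A+A^2.
\]
\end{lemma}

\begin{proof}
By \eqref{wt} and $A\lesssim t$, the second bound follows once we show $|\partial_b\mu|\lesssim w(A\wedge\alpha)$. To differentiate in $b$ we use
\begin{equation}\label{russo}
\partial_b\E f(d)=\sum_cq_c\bar q_c\,\E\big[f|_{d_c=0}-f|_{d_c=1}\big].
\end{equation}
We distinguish two cases by the value of $t/\alpha$ at $(\alpha_*,\beta_*)$, using a small constant $\varepsilon_0=\varepsilon_0(R)$.

{\em Case $t/\alpha\leq\varepsilon_0$.} Here $A\asymp t^2/\alpha\lesssim\alpha$. Split the groups into sets of sizes $\lfloor L/2\rfloor$ and $\lceil L/2\rceil$. Let these have $T_1,T_2$ tables and $K_1,K_2$ species, and let $S=K_1+K_2-K$ be the number of shared species. Given the seating, $S$ has mean
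\[
g(T_1,T_2)=\sum_{i<T_1}\sum_{j<T_2}f(i+j),\qquad f(x)=\frac\alpha{(\alpha+x)(\alpha+x+1)}.
\]
We have $0<f\leq1/\alpha$ and $|\partial_af(x)+1/\alpha|\leq(4x+2)/\alpha^2$. So $\partial_a\mu=-\E T_1\,\E T_2/\alpha+O(t^3/\alpha^2)$, and $-\partial_a\mu\asymp A$ if $\varepsilon_0$ is small enough. By \eqref{russo}, $|\partial_b\mu|\lesssim wt\cdot t/\alpha\asymp wA$.

For the moments, write $S=(T-K)-(T_1-K_1)-(T_2-K_2)$. Given the seating, each bracket is a sum of independent Bernoulli variables with total mean at most $T^2/\alpha$. Hence $S-g$ has second moment $\lesssim A$ and fourth moment $\lesssim A+A^2$. Comparing with an independent copy of $(T_1,T_2)$ and using Lemma \ref{LemAux}(i), the $L^4$ norm of $g-\mu$ is $\lesssim t^{3/2}/\alpha\lesssim\sqrt A$.

{\em Case $t/\alpha>\varepsilon_0$.} Here $A\gtrsim\alpha$, and we take $S=K$. Then $\mu=\E h(\alpha,T)$, and $\partial_a\mu\asymp\E v(\alpha,T)\asymp A$ because $T\geq2$. By \eqref{russo} and Lemma \ref{LemAux}(i), $|\partial_b\mu|\lesssim wt\alpha/(\alpha+t)\leq w\alpha$. Given the seating, $K$ is a Bernoulli sum with variance $\lesssim v(\alpha,T)$, so $\E(K-h(\alpha,T))^4\lesssim A^2$. Comparison with an independent copy of $T$ bounds the $L^4$ norm of $h(\alpha,T)-\mu$ by $C\alpha\sqrt t/(\alpha+t)\lesssim\sqrt A$.
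\end{proof}

For the next two lemmas, fix $\eta$. Call a smooth function $\Phi_2$ of $(\X,b)$ {\em admissible} if for all $\vt\in\Theta$,
\[
\E_\vt\Phi_2(b)=0,\qquad\E_\vt\Phi_2(b)^2\lesssim1,\qquad\E_\vt\partial_b\Phi_2(b)\gtrsim\sqrt B,
\]
and if there are constants $\kappa,B_0$ such that $P_\vt(\inf_\Theta\partial_b\Phi_2\geq\kappa\sqrt B)\geq1-\eta$ whenever $B\geq B_0$. All constants here may depend on $\eta$.

\subsection{A Weighted Homozygosity}

Estimators of $F_{ST}$ compare homozygosity within and between groups \cite{WC84}, and weighting rare types more heavily goes back to Robertson and Hill \cite{RH84}. We use the time of first appearance of a species in place of its inverse frequency. This keeps the comparison an exact martingale.

\begin{lemma}\label{LemHom}
Let $\Lambda\geq1$. If $\alpha_*<\Lambda\beta_*$ or $n<\Lambda\beta_*$, then an admissible function exists, with constants depending also on $\Lambda$.
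\end{lemma}

\begin{proof}
Discard one group if $L$ is odd, and keep only the first $n\wedge(\lceil\beta_*\rceil+1)$ rows. If $n<\Lambda\beta_*$, this changes $n$ by a bounded factor. Otherwise $\alpha\lesssim\beta\lesssim n$, and $B\asymp L\alpha\log(e+\beta/\alpha)$ both before and after. So we may assume that $L$ is even, that $n\lesssim\beta$, and that
\begin{equation}\label{Bsmall}
B\asymp\frac{nN}{\beta^2}\min\Big\{\alpha\log\Big(e+\frac{\beta\wedge N}\alpha\Big),\beta\Big\}\lesssim N.
\end{equation}

{\em Step 1: the function.} Order the customers row by row, so that $(i,p)$ has position $pL+i$. Let $F_k$ be the first position of species $k$, with $F_k=\infty$ if it is absent. Put
\[
J=1\vee\big\lfloor\min\{\beta_*,\sqrt{N\alpha_*},N/8\}\big\rfloor,\qquad\omega_k=F_k\wedge J,\qquad h_J=h(\alpha_*,J).
\]
Pair group $2l-1$ with group $2l$, and let $D_{lk}(p)=n_{2l-1,k}(p)-n_{2l,k}(p)$. Define
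\[
Y_p=\sum_{l,k}\omega_kD_{lk}(p)^2,\qquad W_p=\sum_{l,k}\omega_kD_{lk}(p)\big(\one\{X_{2l-1,p}=k\}-\one\{X_{2l,p}=k\}\big).
\]
The product $\omega_kD_{lk}(p)$ is determined by the rows before $p$, since it vanishes unless $k$ has already appeared. When we take conditional expectations using \eqref{urn}, the terms $r_k$ cancel:
\[
\E[W_p\mid\V,\text{ rows before }p]=Y_p/(\beta+p).
\]
So $M_p=\sum_{q<p}(W_q-Y_q/(\beta+q))$ is a martingale. Regard $M_n$ as a function of $(\X,b)$ and set
\[
\Phi_2(b)=\frac{\beta_*\sqrt B}{nNh_J}M_n.
\]
Then $\Phi_2$ has mean zero, and throughout $\Theta$,
\begin{equation}\label{slope}
\partial_b\Phi_2\asymp\frac{\sqrt B}{nNh_J}\sum_{p<n}Y_p.
\end{equation}

{\em Step 2: the variance.} Put $z_{lk}(p)=2r_k+n_{2l-1,k}(p)+n_{2l,k}(p)$. The customers in a row are conditionally independent, so
\begin{equation}\label{varM}
\E M_n^2\leq\frac1\beta\sum_{p<n}\E\sum_{l,k}\omega_k^2D_{lk}(p)^2z_{lk}(p).
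\end{equation}
Condition on $\V$, fix $l,k$, and drop the indices. In one row, $(D,z)$ becomes $(D',z')=(D+\epsilon_1-\epsilon_2,z+\epsilon_1+\epsilon_2)$. Here $\epsilon_1,\epsilon_2$ are conditionally independent indicators, whose means have sum $z/(\beta+p)$ and difference $D/(\beta+p)$. Expanding, and using that $z\geq1$ when $D\neq0$, we get the conditional bounds
\[
\E[D'^2z']\leq\Big(1+\frac5\beta\Big)D^2z+\frac{z(z+1)}\beta,\qquad\E[z'(z'+1)]\leq\Big(1+\frac3\beta\Big)z(z+1).
\]
Start these recursions just after the row in which $k$ first appears. Suppose pair $l$ has $m_l\leq2$ customers of species $k$ in that row. As $n\lesssim\beta$, the conditional mean of $D^2z$ at all later times is $\lesssim(1+r_k)(m_l+nV_k)$. Given $F_k$, the sum $\sum_lm_l$ has mean at most $1+LV_k$.

Until $k$ appears, each customer is of species $k$ with probability between $\kappa V_k$ and $V_k$. So $P(F_k=f\mid\V)\leq V_k(1-\kappa V_k)^{f-1}$, and since $J\leq N$,
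\[
\E[\omega_k^2\one\{F_k\leq N\}\mid\V]\lesssim\min(1,NV_k)\min(1/V_k,J)^2.
\]
Combining these bounds,
\[
\E\Big[\sum_l\omega_k^2D_{lk}(p)^2z_{lk}(p)\,\Big|\,\V\Big]\lesssim NV_k(1+\beta V_k)\min(1/V_k,J)^2.
\]
By \eqref{varM} and Lemma \ref{LemAux}(ii),
\[
\E M_n^2\lesssim\frac{nN}\beta\big(Jh_J+\beta\min\{J^2/\alpha,h_J\}\big).
\]
If $J<\alpha$, then $h_J\asymp J$ and $\beta\wedge N\lesssim\alpha$, so that $\E M_n^2\lesssim nNh_J^2/(\alpha\wedge\beta)$. If $J\geq\alpha$, then $\E M_n^2\lesssim nNh_J$ because $J\lesssim\beta$, and $h_J\gtrsim\alpha\log(e+(\beta\wedge N)/\alpha)$ by the choice of $J$. In both cases \eqref{Bsmall} gives
\begin{equation}\label{Mbound}
\E M_n^2\lesssim\frac1B\Big(\frac{nNh_J}\beta\Big)^2\lesssim\frac{(Nh_J)^2}B .
\end{equation}
In particular, $\E\Phi_2^2\lesssim1$.

{\em Step 3: the slope.} Expanding the squares in $Y_p$ row by row gives
\[
Y_p=H_p+2\sum_{q<p}W_q\geq H_p+2M_p,
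\]
where
\[
H_p=\sum_{q<p}\sum_l(\omega_{X_{2l-1,q}}+\omega_{X_{2l,q}})\one\{X_{2l-1,q}\neq X_{2l,q}\}
\]
is nondecreasing in $p$. Let $p_0=\lceil n/2\rceil$. For $0\leq s<J$, let $Z_s$ count the pairs $(l,q)$ with $q<p_0$ for which $X_{2l-1,q}$ differs from $X_{2l,q}$ and does not occur in the first $s$ positions. Since $\omega_k=\sum_{s<J}\one\{F_k>s\}$, we have $H_{p_0}\geq\sum_{s<J}Z_s$.

At least $N/4-s\geq N/8$ of the pairs $(l,q)$ with $q<p_0$ lie entirely after position $s$. Let $Q_s$ be the weight of the species missing from the first $s$ positions. By \eqref{urn}, each such pair is counted in $Z_s$ with conditional probability at least $\kappa Q_s(1-\max_kV_k)$. The first $s$ customers use at most $s$ draws from $\V$, so Lemma \ref{LemAux}(iii) applies to $Q_s$. Thus for every $\eta'\in(0,1)$ there is an $\varepsilon>0$ such that, outside an event of probability $\eta'$ determined by $\V$ and the first $s$ customers, $Z_s$ conditionally dominates a binomial variable of mean
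\[
\varepsilon N\alpha/(\alpha+s)\gtrsim\varepsilon\sqrt N .
\]
The last inequality uses $s\leq\sqrt{N\alpha}$.

Taking $\eta'=1/2$ gives $\E Y_p\geq\E H_{p_0}\gtrsim Nh_J$ for $p_0\leq p<n$. There are at least $n/3$ such $p$, so $\E\partial_b\Phi_2\gtrsim\sqrt B$ by \eqref{slope}.

Now take $\eta'=\eta/5$. If $B$ is large, then so is $N$ by \eqref{Bsmall}. Each $Z_s$ is then at least half of the mean displayed above, with probability at least $1-2\eta'$. Apply Markov's inequality to the sum of $\alpha/(\alpha+s)$ over those $s$ for which this fails. It gives $H_{p_0}\geq\varepsilon Nh(\alpha,J)/4$ with probability at least $1-4\eta'$. By \eqref{Mbound} and Doob's inequality, for large $B$ we have $\max_p|M_p|\leq\varepsilon Nh(\alpha,J)/16$ with probability at least $1-\eta'$. On the intersection of these events, $\sum_pY_p\gtrsim\varepsilon nNh_J$, and \eqref{slope} completes the proof.
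\end{proof}

\subsection{Entry Times}

When $\alpha$ and $n$ are both large compared with $\beta$, we use the rows at which the species enter the groups. The tool is a summation by parts in the spirit of Hudson's identity \cite{Hud78}.

\begin{lemma}\label{LemEntry}
There is $\Lambda_0=\Lambda_0(R,\eta)$ such that an admissible function exists whenever $L\geq3$, $\alpha_*\geq\Lambda_0\beta_*$ and $n\geq\Lambda_0\beta_*$.
\end{lemma}

\begin{proof}
Put $e_p=1/(\beta_*+p)$, $u(x)=\sum_{p=0}^{x\wedge(n-1)}e_p$ and $\tau=u(n-1)$. In the present range, $\tau\asymp\log(e+n/\beta)$ and $B\asymp L\min(\alpha,\beta\tau)$.

Consider first groups $1,2,3$, and condition on $\V$. Let $x_{ik}$ be the first row of group $i$ with species $k$, and $x_{ik}=\infty$ if there is none. For fixed $k$, these three variables are independent. By \eqref{urn},
\[
P(x_{ik}=p\mid\V)=\frac{r_k}{\beta+p}P(x_{ik}\geq p\mid\V),\qquad 0\leq p<n.
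\]
Hence, for any function $g$ with $g(-1)=0$ that is constant on $[n-1,\infty]$,
\begin{equation}\label{hudson}
r_k\,\E[g(x_{ik})\mid\V]=\E\big[(\beta+x_{ik})(g(x_{ik})-g(x_{ik}-1))\one\{x_{ik}<n\}\mid\V\big].
\end{equation}
Write $u_{ik}=u(x_{ik})$ and $u_k=u_{1k}+u_{2k}+u_{3k}$. We apply \eqref{hudson} to $g=u_{ik}/u_k$, with the other two entry times held fixed. For $x_{ik}<n$, the backward difference of $g$ is
\[
\gamma_{ik}=\frac{e_{x_{ik}}(u_k-u_{ik})}{u_k(u_k-e_{x_{ik}})},\qquad\text{and}\qquad 0\leq\gamma_{ik}\leq\frac{e_{x_{ik}}}{u_k}.
\]
The three functions $u_{ik}/u_k$ add up to one. Therefore
\[
\zeta_k=\sum_{i:\,x_{ik}<n}(\beta+x_{ik})\gamma_{ik}\qquad\text{satisfies}\qquad\E[\zeta_k\mid\V]=r_k.
\]
So $\Psi=\beta-\sum_k\zeta_k$ is a function of $(\X,b)$ with conditional mean zero. Its derivative is $\partial_b\Psi=\beta(1-\gamma)$, where $\gamma$ is the sum of all $\gamma_{ik}$ with $x_{ik}<n$.

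Let $\lambda_k=r_k+1/\tau$. For every $s>0$ we have $P(x_{ik}<n,u_{ik}\leq s\mid\V)\leq r_ks$, and hence $P(u_{ik}\leq s\mid\V)\leq\lambda_ks$. Consequently
\begin{align*}
\E\Big[\frac1{u_{2k}+u_{3k}}\,\Big|\,\V\Big]&\leq\int_0^\infty s^{-2}\min(1,\lambda_ks)^2\,ds=2\lambda_k,\\
\E\Big[\frac{\one\{x_{1k}<n\}}{u_k^2}\,\Big|\,\V\Big]&\leq\int_0^\infty2s^{-3}\,r_ks\min(1,\lambda_ks)^2\,ds=4r_k\lambda_k .
\end{align*}
Also $\E[e_{x_{1k}}\one\{x_{1k}<n\}\mid\V]\leq r_k\sum_pe_p^2\lesssim r_k/\beta$, and $(\beta+p)e_p\leq R$. By Lemma \ref{LemAux}(ii), we obtain
\begin{equation}\label{entrymom}
\E\gamma\lesssim\frac\beta\alpha+\frac1\tau,\qquad\E\sum_k\zeta_k^2\lesssim\frac{\beta^2}\alpha+\frac\beta\tau .
\end{equation}

Next we claim that
\begin{equation}\label{negcor}
\Var\Big(\sum_k\zeta_k\,\Big|\,\V\Big)\leq4\sum_k\Var(\zeta_k\mid\V).
\end{equation}
Reveal the customers one at a time. The entry probabilities of species $k$ do not depend on the other species. So when $(i,p)$ is revealed, the Doob martingale of $\zeta_k$ changes by $\delta_k(\one\{X_{i,p}=k\}-\pi_k)$, where $\pi_k=r_k/(\beta+p)\leq V_k$. Here $\delta_k$ is predictable, and it is zero if $k$ has already entered group $i$. The events $\{X_{i,p}=k\}$ are disjoint. Hence, over any finite set of species with $V_k\leq1/2$, the sum of these increments has conditional variance at most $\sum\delta_k^2\pi_k\leq2\sum\delta_k^2\pi_k(1-\pi_k)$. Summing over customers and passing to the limit proves \eqref{negcor} with constant $2$ for the species with $V_k\leq1/2$. At most one species remains, and including it costs a further factor of $2$.

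Finally, form $\lfloor L/3\rfloor$ disjoint triples of groups. Let $\bar\Psi$ and $\bar\gamma$ be the averages of $\Psi$ and $\gamma$ over the triples, and put $\Phi_2=\sqrt B\,\bar\Psi/\beta_*$. The triples are independent given $\V$, so \eqref{entrymom} and \eqref{negcor} give
\[
\E\Phi_2^2\lesssim\frac BL\Big(\frac1\alpha+\frac1{\beta\tau}\Big)\lesssim1 .
\]
By \eqref{entrymom}, $\E\bar\gamma\leq\eta/2$ when $\Lambda_0$ is large. Since $\partial_b\Phi_2=\sqrt B(\beta/\beta_*)(1-\bar\gamma)$ and $P(\bar\gamma>1/2)\leq\eta$, the function $\Phi_2$ is admissible.
\end{proof}

\subsection{Proof of the Proposition}

\begin{proof}[Proof of Proposition \ref{PropEst}]
Write $\Delta$ for an increment between two points of $\Theta$. The derivative $\partial_a\mu$ has constant sign on $\Theta$, so Lemma \ref{LemS} gives
\begin{equation}\label{deltaa}
\sqrt A\,|\Delta a|\lesssim|\Delta\Phi_1|+\sqrt{A\wedge B}\,|\Delta b|.
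\end{equation}
Suppose that $\Phi_2$ is admissible. Let $\Gc=\{\inf_\Theta\partial_b\Phi_2\geq\kappa\sqrt B\}$ if $B\geq B_0$, and let $\Gc$ be the sure event otherwise. On $\Gc$ we have $\sqrt B|\Delta b|\lesssim1+|\Delta\Phi_2|$, and (iii) follows from \eqref{deltaa}. Property (i) is immediate. Property (ii) follows from $\E\partial_b\Phi_2\gtrsim\sqrt B$ and the infinitesimal form of \eqref{deltaa}.

By Lemmas \ref{LemHom} and \ref{LemEntry}, it remains to treat $L=2$ with $\alpha_*,n\geq\Lambda\beta_*$, where we may take the constant $\Lambda\geq\Lambda_0$ as large as we like. Let $\varepsilon\in(0,1)$, and let $n'\leq n$ be the largest integer with
\[
t':=2\beta_*\log(1+n'/\beta_*)\leq\varepsilon\alpha_*.
\]
If $\Lambda$ is large in terms of $\varepsilon$, then $n'\geq\lceil\beta_*\rceil+1$. Also $t'\asymp t\wedge\alpha\asymp B$, with constants depending on $\varepsilon$.

Let $K'$ be the number of species in the first $n'$ rows, let $\mu'$ be its mean, and put $\Phi_2=(\mu'(\vt)-K')/\sqrt{t'}$. By \eqref{vest}, \eqref{russo} and Jensen's inequality,
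\[
0\leq\partial_a\mu'\lesssim t'^2/\alpha,\qquad\partial_b\mu'\gtrsim t',\qquad\Var\,K'\lesssim t',
\]
with constants independent of $\varepsilon$. Using \eqref{deltaa} and $A\gtrsim t'^2/\alpha$, we get
\[
\sqrt{t'}\,|\Delta b|\lesssim|\Delta\Phi_2|+\frac{t'^{3/2}}\alpha|\Delta a|\lesssim|\Delta\Phi_2|+|\Delta\Phi_1|+\varepsilon\sqrt{t'}\,|\Delta b|.
\]
Choose $\varepsilon=\varepsilon(R)$ so small that the last term can be absorbed. With \eqref{deltaa}, this gives $|\Delta\Phi|\gtrsim\|\Delta\vt\|$. Since $\nabla\Phi$ is deterministic in this case, (i)--(iii) hold with $\Gc$ the sure event.
\end{proof}

\section{Optimal Rates for the HDP with $L$ Groups}\label{SecMain}

\subsection{The Fisher Information}

\begin{proof}[Proof of Theorem \ref{ThmInfo}]
Take $R=2\vee\delta^{-1}$ and an $R$-box containing $\vt$. The upper bound is Proposition \ref{PropUpper}. For the lower bound, apply Proposition \ref{PropEst} with $\eta=1/2$. The sample space is finite, so we may differentiate $\E_\vt\Phi(\vt)=0$ in a direction $z$. This gives
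\[
\|z\|\lesssim|\E_\vt[\nabla\Phi]z|=\big|\E_\vt[\Phi\;z^T\nabla\log P_\vt(\X)]\big|\lesssim(z^TI(\vt)z)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Posterior Contraction and Lower Bounds}

We follow the testing approach to posterior contraction \cite{GV17}. Our tests have only polynomially small errors, so some care is needed to avoid losing a logarithm.

\begin{proof}[Proof of Theorem \ref{ThmRates}]
(ii) Take two points of $\Theta$ that differ only in $a$, by $2\kappa/\sqrt{1+A}$. By Proposition \ref{PropUpper}, their laws are within $1/3$ in total variation when $\kappa$ is small. The two error probabilities then add up to at least $2/3$. The same argument applies to $b$.

(i) Changing to the uniform prior changes posterior probabilities by a factor of at most $R'$, so we take $\pi$ uniform. Use the coordinates
\[
x=\sqrt{1+A}\,(a-a_0),\qquad y=\sqrt{1+B}\,(b-b_0),\qquad\rho=\sqrt{x^2+y^2}.
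\]
Then $\|\vt-\vt_0\|\leq\rho\leq\|\vt-\vt_0\|+C$. Let $\mathcal L(\vt)=P_\vt(\X)/P_{\vt_0}(\X)$. The Hellinger bound in Proposition \ref{PropUpper} gives $P_{\vt_0}(\mathcal L(\vt)<1/2)\lesssim\rho^2$. For small $\varepsilon$, the set $\Theta\cap\{\rho\leq\varepsilon\}$ contains a quarter disc. Markov's inequality, applied to the area of the part of this set where $\mathcal L<1/2$, gives
\begin{equation}\label{denom}
P_{\vt_0}\Big(\int_\Theta\mathcal L\,dx\,dy<\kappa\varepsilon^2\Big)\lesssim\varepsilon^2.
\end{equation}

Take $\Phi$ and $\Gc$ from Proposition \ref{PropEst} with $\eta/4$ in place of $\eta$. Choose $\lambda$ so that $\Ac=\Gc\cap\{|\Phi(\vt_0)|\leq\lambda\}$ has $P_{\vt_0}$-probability at least $1-\eta/2$. From now on constants may depend on $\eta$. On $\Ac$ we have $1+|\Phi(\vt)|\gtrsim\rho$, so by Chebyshev's inequality,
\[
P_\vt(\Ac)\lesssim(1+\rho)^{-2}.
\]
If $A\geq1$, put $u=(\mu(\vt)-\mu(\vt_0))/\sqrt A$. On $\Ac$ we have $|\Phi_1(\vt)|\geq|u|-\lambda$, so the fourth moment bound in Lemma \ref{LemS} gives $P_\vt(\Ac)\lesssim(1+|u|)^{-4}$. If $A<1$, put $u=0$. A weighted geometric mean of the two bounds gives
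\[
P_\vt(\Ac)\lesssim(1+\rho)^{-5/4}(1+|u|)^{-3/2}.
\]
For fixed $y$, the integral of the last factor in $x$ is bounded. Indeed, $|\partial u/\partial x|\gtrsim1$ if $A\geq1$, and $x$ has a bounded range if $A<1$. Therefore
\[
\E_{\vt_0}\Big[\one_\Ac\int_{\rho>M}\mathcal L\,dx\,dy\Big]=\int_{\rho>M}P_\vt(\Ac)\,dx\,dy\lesssim\int_\R(M\vee|y|)^{-5/4}dy\lesssim M^{-1/4}.
\]
With \eqref{denom}, we get $\E_{\vt_0}\Pi(\rho>M\mid\X)\leq\eta/2+C\varepsilon^2+C\varepsilon^{-2}M^{-1/4}$. Choose $\varepsilon$ small and then $M$ large.
\end{proof}

\subsection{Gamma Priors}

\begin{proof}[Proof of Theorem \ref{ThmGamma}]
On a fixed box, $B\asymp L$ and $A\asymp\log(e+L\log n)$. Optimality follows from Theorem \ref{ThmRates}(ii). If $L$ is bounded, then by Proposition \ref{PropUpper} two sufficiently close values of $\beta$ give laws within $1/3$ in total variation for all $n$. This rules out consistency.

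For the contraction, let $\Theta_m=[-m,m]^2$. Theorem \ref{ThmRates}(i) applies to the prior restricted to $\Theta_m$. So it suffices to prove
\begin{equation}\label{tight}
\lim_{m\to\infty}\limsup_{L\to\infty}\E_{\vt_0}\Pi(\Theta_m^c\mid\X)=0.
\end{equation}
Evaluate $A$ at $\vt_0$, and put $k_0=\E_{\vt_0}K\asymp A$ and $g(\beta)=\beta/(\beta+1)$. Average over $l\leq L/2$ to define three frequencies: $f_1$ for the event $X_{2l-1,1}\neq X_{2l-1,0}$, $f_2$ for the event $X_{2l,0}\neq X_{2l-1,0}$, and $f$ for the event that $(2l-1,1)$ opens a table. Under every parameter, $f$ is a binomial proportion with mean $g(\beta)$. Given $\V$ and the seating, $f_1-ff_2$ is an average of bounded independent terms and has mean zero. Let
\[
\Ac=\big\{f_2\geq1/\lambda,\ \ |f_1-g(\beta_0)f_2|\leq\lambda/\sqrt L,\ \ |K-k_0|\leq\lambda\sqrt A\big\}.
\]
Since $\sum_kV_k^2<1$ almost surely and $\Var_{\vt_0}K\lesssim A$, we have $\liminf_LP_{\vt_0}(\Ac)\to1$ as $\lambda\to\infty$.

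Fix $\lambda$. The constants below do not depend on $m$. Apply Hoeffding's inequality to the first two conditions in $\Ac$ and Bernstein's inequality to the third, and take the geometric mean of the bounds. For all $\vt\in\R^2$, this gives
\[
P_\vt(\Ac\mid\text{seating})\lesssim\exp\big(-\kappa L(f-g(\beta_0))^2\big)\exp\big(-\kappa|h(\alpha,T)-k_0|/\sqrt A\big).
\]
The law of the seating does not involve $\alpha$, so we may integrate over $a$ first. Let $\pi_1$ be the prior density of $a$. We have $\partial_ah\geq(h-1)/(\alpha+1)$. Changing variables from $a$ to $h$ on the region $h\geq k_0/2$, we find for any set $E$ that
\[
\int_E e^{-\kappa|h(\alpha,T)-k_0|/\sqrt A}\,\pi_1(a)\,da\lesssim A^{-1/2}\Big(\sup_{a\in E}(\alpha+1)\pi_1(a)+o(1)\Big),
\]
uniformly in $T$. For a gamma prior, $(\alpha+1)\pi_1(a)$ is bounded and tends to zero as $|a|\to\infty$.

By Hoeffding's inequality, the first exponential has mean $\lesssim\exp(-\kappa L(g(\beta)-g(\beta_0))^2)$. Its prior integral is $O(L^{-1/2})$, and the part with $|b|>m>|b_0|$ is exponentially small in $L$. Hence the prior integral of $P_\vt(\Ac)$ over $\Theta_m^c$ is at most $(\varepsilon_m+o(1))(AL)^{-1/2}$, where $\varepsilon_m\to0$.

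On the other hand, apply \eqref{denom} on one fixed box containing $\vt_0$. It shows that the prior integral of $\mathcal L$ is at least $\kappa\varepsilon^2(AL)^{-1/2}$ with probability $1-O(\varepsilon^2)$. Letting $L\to\infty$, then $m\to\infty$, and finally $\varepsilon\to0$ and $\lambda\to\infty$, we obtain \eqref{tight}.
\end{proof}

\section{The Threshold for the Single Group HDP}\label{SecOne}

Let $L=1$. In this section $H_m$ denotes the {\em $m$th order homozygosity} of $G_1$, that is, the sum of the $m$th powers of its weights. We use two results of Feng and Paguyo \cite[Lemma 3.2 and Proposition 3.3]{FP24}. The first is
\[
p_m:=\E H_m=\frac1{(\beta)_{(m)}}\sum_{j=1}^m{m\brack j}\frac{\beta^j\,\Gamma(j)}{(\alpha+1)_{(j-1)}},
\]
where ${m\brack j}$ is the unsigned Stirling number of the first kind. The second is that $H_m/p_m\to1$ in probability in the limit of Theorem \ref{ThmOne}. In that limit, $p_m$ has order $\beta^{1-m}$.

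\begin{proof}[Proof of Theorem \ref{ThmOne}]
(i) Let $m_2$ and $m_3$ be the numbers of blocks of $\X$ of sizes $2$ and $3$. The expected number of $m$-element sets contained in a block is $\binom nmp_m=O(n^m/\beta^{m-1})$. Hence, with probability tending to one, no block has more than three elements. Also $(m_2+2m_3)^2/\beta\to0$ and $m_3n/\beta\to0$ in probability.

For a partition with no block larger than three, sum \eqref{joint} over $d$. Every nonzero term has $D=n-T\leq m_2+2m_3$, and
\[
\frac1{(\alpha)_{(T)}}=\frac{(\alpha+n-1)\cdots(\alpha+n-D)}{(\alpha)_{(n)}}=\frac{(\alpha+n)^D}{(\alpha)_{(n)}}\Big(1+O\Big(\frac{D^2}\beta\Big)\Big).
\]
After this substitution, the sum factorizes over the blocks. Since $K=n-m_2-2m_3$, we get
\[
P_{\alpha,\beta}(\X)=(1+o_P(1))\frac{(\alpha\beta)^K(\alpha+\beta+n)^{m_2}}{(\alpha)_{(n)}(\beta)_{(n)}}\big(2\beta^2+3\beta(\alpha+n)+2(\alpha+n)^2\big)^{m_3}.
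\]
As $m_3n/\beta\to0$, the last factor is $(1+o_P(1))(2\alpha^2+3\alpha\beta+2\beta^2)^{m_3}$. The resulting expression is symmetric in $\alpha$ and $\beta$, and the same calculation applies to $P_{\beta,\alpha}(\X)$. So the likelihood ratio tends to one in probability, which gives convergence in total variation.

(ii) The sample homozygosity $\hat p_m$ is the fraction of $m$-element sets of customers that lie in a single block. Given $G_1$, it is a $U$-statistic with mean $H_m$ and variance at most $C\sum_{j=1}^mn^{-j}H_{2m-j}$. Thus for $m=2,3,4$,
\[
\frac{\E(\hat p_m-H_m)^2}{p_m^2}\leq C\sum_{j=1}^4\frac{\beta^{j-1}}{n^j}\to0,
\]
and so $\hat p_m/p_m\to1$ in probability. With $x=1/\alpha$ and $y=1/\beta$,
\[
p_2\sim x+y,\qquad p_3\sim2(x+y)^2-xy,\qquad p_4\sim6(x+y)^3-xy(6x+7y).
\]
Since $x/y$ has a positive finite limit, the estimators defined by
\[
\frac1{\hat\beta}=\frac{6\hat p_2^3-\hat p_4}{2\hat p_2^2-\hat p_3}-6\hat p_2,\qquad\frac1{\hat\alpha}=\hat p_2-\frac1{\hat\beta}
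\]
are well defined with probability tending to one and have the stated property.
\end{proof}

\section{Final Remarks}\label{SecFinal}

\subsection{} Our bounds are sharp up to constants, but we have not identified the constants or the limit law of the maximum likelihood estimator. A natural next question is whether a Bernstein-von Mises theorem holds whenever $A,B\to\infty$.

\subsection{} When the parameters vary with the design, the prior in Theorem \ref{ThmRates} must locate them within a bounded factor. It remains to find one prior that attains the rates on all of $[\delta,\infty)^2$ at once.

\subsection{} For $L=1$ we have the upper bound on the information in every regime, but the threshold for estimation only when $\alpha$ and $\beta$ are comparable. Strongly unequal group sizes, deeper hierarchies and the hierarchical Pitman-Yor process are also open. The estimating functions of Lemmas \ref{LemHom} and \ref{LemEntry} have mean zero for every discrete $G_0$, so they remain unbiased under any model for the upper levels.

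\end{document}
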